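\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}

\begin{document}

\title[The sharp Robin gap at weak coupling]
{The sharp lower bound for the Robin spectral gap on convex planar domains at weak coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the infimum of the spectral gap of the Robin Laplacian over all convex planar domains of diameter $D$, for boundary parameters $\alpha>0$ such that $\alpha D$ lies below an absolute constant. The infimum is the gap of an interval of length $D$ with the reduced parameter $\pi\alpha/4$. The corresponding inequality holds with a remainder which is quadratic in the width of the domain.
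\end{abstract}

\maketitle

\section{Introduction}

For a bounded convex domain $\Omega\subset\R^2$ of diameter $D$ and for $\alpha\in[0,\infty]$, let $\lambda_j(\Omega,\alpha)$ be the eigenvalues of $-\Delta$ with the boundary condition $\pd_n u+\alpha u=0$, and let
$$
\Gamma(\Omega,\alpha)=\lambda_2(\Omega,\alpha)-\lambda_1(\Omega,\alpha).
$$
In the Neumann and Dirichlet cases, the theorems of Payne and Weinberger \cite{pw} and of Andrews and Clutterbuck \cite{ac} give
\begin{equation}\label{classical}
\Gamma(\Omega,0)\ge \frac{\pi^2}{D^2},\qquad \Gamma(\Omega,\infty)\ge\frac{3\pi^2}{D^2}.
\end{equation}
Both bounds are approached by thin rectangles. Quantitative versions were obtained by Amato, Bucur and Fragal\`a \cite{abf}.

The problem of finding the sharp bound for $0<\alpha<\infty$ was raised by Andrews, Clutterbuck and Hauer \cite{ach}, see also \cite{lau}. They proposed as the answer the gap $\gamma(D,\alpha)$ of an interval of length $D$ with parameter $\alpha$ at both ends. This bound holds for rectangular boxes \cite{lau} and for one-dimensional Schr\"odinger operators with convex potentials \cite{lav,ach2,ak}, while for $\alpha<0$ there is no positive lower bound \cite{ki}. The proof in \cite{ac} relies on log-concavity of the ground state. For Robin conditions this property implies $\Gamma\ge\pi^2/D^2$ \cite[Thm.~2.1]{ach}, and it holds on smooth uniformly convex domains once $\alpha$ exceeds a threshold depending on the domain \cite{cf,yz}. For small $\alpha$ it is false in general \cite{ach}. To our knowledge, the infimum of the gap over convex planar domains of given diameter has not been determined for any $\alpha\in(0,\infty)$.

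We determine it whenever $\alpha D$ is below an absolute constant. The answer differs from the proposed one: we prove that
\begin{equation}\label{intro}
\Gamma(\Omega,\alpha)>\gamma\big(D,\tfrac\pi4\,\alpha\big)
\end{equation}
for every convex $\Omega$, with no assumption of symmetry or smoothness, and that the right hand side cannot be increased.

Section \ref{prelim} fixes the notation, and section \ref{main} states the results. The proofs in section \ref{proofs} start from an idea which Kova\v{r}\'{\i}k \cite{ko} used to count Robin eigenvalues on cusps. One factors out the ground state of the transversal Robin problem, and the boundary term of a thin domain then acts as the potential of a one-dimensional operator. In section \ref{step1} we show that this potential has mass at least $\pi\alpha/4$ next to each end of a convex domain. In section \ref{step2} we show that domains which come close to violating \eqref{intro} must resemble thin rectangles. This requires a gap inequality for weighted one-dimensional operators whose ground states need not be log-concave, which is proved in section \ref{aux}. The remaining domains are treated by perturbation in section \ref{step3}. In section \ref{further} the same reduction disproves a conjecture of Laugesen on the concavity of $\lambda_2$ in $\alpha$.

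\section{Preliminaries and notation}\label{prelim}

The eigenvalues $\lambda_j(\Omega,\alpha)$ are those of the form $\int_\Omega|\nabla u|^2+\alpha\int_{\pd\Omega}u^2\,ds$ on $H^1(\Omega)$. We denote by $w$ the minimal width of $\Omega$, and we always write
$$
\beta=\frac{\pi\alpha}{4}.
$$
The letters $c,C$ stand for positive absolute constants. We have $\gamma(D,b)=D^{-2}\gamma(1,bD)$, where $\gamma(1,\cdot)$ is analytic near zero and
\begin{equation}\label{gamma}
\gamma(1,b)=\pi^2+2b+O(b^2).
\end{equation}

We say that $\Omega$ is in \emph{normal position} if
$$
\Omega=\{(x,y):\ 0<x<1,\ \eps\, t_-(x)<y<\eps\, t_+(x)\},\qquad 0<\eps\le\tfrac12,
$$
where $t_+$ and $-t_-$ are continuous and concave on $[0,1]$, $|t_\pm|\le1$, and $t_\pm(x_*)=\pm1$ at some common point $x_*\in[0,1]$. The two sides of a narrowest strip containing a convex body are joined by a perpendicular chord of the body. Hence a similarity brings any $\Omega$ into normal position with $w=2\eps$, and then $1\le D^2\le1+4\eps^2$. We put
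$$
k=\frac\alpha\eps,\qquad g=\frac{t_+-t_-}{2},\qquad V=k(1-g),\qquad \delta(x)=\min\{x,1-x\}.
$$
The profile $g$ is concave with $\delta\le g\le1$. The potential $V$ is convex and nonnegative, and $V(x_*)=0$.

On the stretched domain $K=\{(x,t):(x,\eps t)\in\Omega\}$ we use the measure $d\omega=\frac12\,dx\,dt$, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(K,d\omega)$. On $\pd\Omega$, identified with $\pd K$, we define
$$
d\sigma=\frac k2\Big(1-\frac{y\,n_y}{\eps}\Big)ds=d\sigma_1+d\sigma_2 .
$$
Here $n_y$ is the second component of the outer normal, $d\sigma_1=\frac k2(1\mp t_\pm)\,dx$ on the graph of $t_\pm$, and
\begin{equation}\label{sigma2}
0\le d\sigma_2=\frac k2\Big(\sqrt{dx^2+\eps^2dt^2}-|dx|\Big)\le\frac\alpha2\,|dt| .
\end{equation}
The projection of $\sigma_1$ to the $x$-axis is $V\,dx$, and $\sigma_2$ has total mass at most $2\alpha$. Let $m$ be the projection of $\sigma$. Finally, let $e_1<e_2\le\dots$ be the eigenvalues in $L^2(K,d\omega)$ of the form
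$$
E[\varphi]=\int_K\big(\varphi_x^2+\eps^{-2}\varphi_t^2\big)\,d\omega+\int_{\pd K}\varphi^2\,d\sigma,\qquad\varphi\in H^1(K),
$$
and let $\|\varphi\|_E^2=E[\varphi]+\|\varphi\|^2$.

We shall use two known facts.
\begin{itemize}
\item[(F1)] The first inequality in \eqref{classical} is strict for every bounded convex planar domain. This follows from its quantitative form in \cite{abf}.
\item[(F2)] Convex domains which lie in a fixed disc and have inradius at least a fixed positive number form a compact family in the Hausdorff metric. On this family the Neumann eigenvalues are continuous, and the $H^1$-extension, trace and Poincar\'e inequalities hold with uniform constants.
\end{itemize}
All the stretched domains $K$ belong to one such family.

\section{Main results}\label{main}

\begin{theorem}\label{lower}
There exist $a_0,c_0>0$ with the following property. If $\Omega\subset\R^2$ is a bounded convex domain of diameter $D$ and width $w$, and if $0<\alpha D\le a_0$, then
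\begin{equation}\label{lower-eq}
\Gamma(\Omega,\alpha)\ \ge\ \gamma\big(D,\tfrac\pi4\,\alpha\big)+c_0\,\frac{w^2}{D^4}.
\end{equation}
\end{theorem}

The matching upper bound is much simpler. Let $S_\eps$ be the stadium of diameter $D$ and width $2\eps$, that is, the $\eps$-neighbourhood of a segment of length $D-2\eps$.

\begin{proposition}\label{stadium}
For every $\alpha>0$ we have $\Gamma(S_\eps,\alpha)\to\gamma(D,\frac\pi4\alpha)$ as $\eps\to0$.
\end{proposition}

\begin{corollary}
Let $0<\alpha D\le a_0$. Over convex planar domains of diameter $D$,
$$
\inf_\Omega\ \Gamma(\Omega,\alpha)=\gamma\big(D,\tfrac\pi4\,\alpha\big)=\frac{\pi^2}{D^2}+\frac{\pi\alpha}{2D}+O(\alpha^2).
$$
The infimum is not attained, and the width tends to zero along every minimising sequence.
\end{corollary}

\begin{remark}
The threshold $a_0$ does not depend on the shape of $\Omega$. Since $\alpha D^2/w$ may be arbitrarily large, the operators covered by Theorem \ref{lower} are in general not small perturbations of the Neumann Laplacian.
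\end{remark}

\begin{remark}
The constants $a_0$ and $c_0$ come from a compactness argument and are not explicit. We expect \eqref{intro} to hold for all $\alpha>0$, but we do not prove it for $\alpha D>a_0$.
\end{remark}

\subsection{Example}
A rectangle with sides $a\ge w$ has gap $\gamma(a,\alpha)$, see \cite{lau}. As $\alpha\to0$, its excess over $\gamma(D,\beta)$ tends to $\pi^2w^2/(aD)^2\le2\pi^2w^2/D^4$. Hence the power of $w/D$ in \eqref{lower-eq} cannot be lowered. As $w\to0$ with $\alpha$ fixed, the gap tends to $\gamma(D,\alpha)$. Thus thin rectangles are not minimising, in contrast with both cases in \eqref{classical}.

\section{Auxiliary material}\label{aux}

We begin with the one-dimensional results. The first is a criterion for a Dirichlet eigenvalue with drift to be at least $\pi^2$.

\begin{lemma}\label{drift}
Let $z$ be measurable and locally bounded on $(0,1)$. Suppose that $z\ge0$ on $(\frac12,1)$, and that $z(y)\ge z(x)$ whenever $z(x)>0$ and $x<y<1-x$. Let $W\in C[0,1]$, with $W'$ locally absolutely continuous, be a nontrivial solution of
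$$
W''+2zW'+\Lambda W=0,\qquad W(0)=W(1)=0 .
$$
If $\Lambda\le\pi^2$, then $z=0$ almost everywhere.
\end{lemma}

\begin{proof}
On $(0,\frac12)$ put $\zeta=\max\{z,0\}$. This function is bounded and nondecreasing, and it differs from $z$ only within an initial interval on which it vanishes. Moreover $z(1-x)\ge\zeta(x)$ almost everywhere. Define $u,v$ on $[0,\frac12]$ by
$$
u'=\pi+\zeta\sin2u,\qquad v'=\pi-\zeta\sin2v,\qquad u(0)=v(0)=0 .
$$
Then $u>0$ and $0<v\le\pi x$ for $x>0$. We claim that
\begin{equation}\label{uv}
u+v<\pi\ \text{ on }(0,\tfrac12),\qquad\text{and}\qquad (u+v)(\tfrac12)=\pi\ \text{ only if }\zeta=0 .
\end{equation}
Suppose that $\bar x\le\frac12$ is the first point where $u+v=\pi$. On $(0,\bar x]$ let $X=\frac\pi2(\cot v+\cot u)$ and $Y=\frac\pi2(\cot v-\cot u)$. Then $X>0$ on $(0,\bar x)$, $X(\bar x)=0$, and
$$
X'=-\pi^2-X^2+Y(2\zeta-Y),\qquad Y'=2X(\zeta-Y).
$$
Near zero $X=1/x+O(1)$ and $Y=O(1)$. Integrating the second equation, we see that $Y(x)$ is a weighted mean of $\zeta$ over $(0,x)$. Hence $0\le Y\le\zeta$. The angle $\theta=\operatorname{arccot}(X/\pi)$ therefore satisfies $\theta'\le\pi-\pi^{-1}Y^2\sin^2\theta$, with $\theta(0+)=0$ and $\theta(\bar x)=\pi/2$. This forces $\bar x=\frac12$ and $Y=0$, so that $\zeta=0$. This proves \eqref{uv}.

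Let $(a,b)$ be a component of $\{W\ne0\}$, and define $\Theta\in(0,\pi)$ on it by $\pi\cot\Theta=W'/W$. Since $\Lambda\le\pi^2$, we have $\Theta'\le\pi+z\sin2\Theta$. With $\tilde\Theta(x)=\pi-\Theta(1-x)$ we obtain, for $x<\frac12$ and wherever the angles are defined,
\begin{align*}
(u-\Theta)'&\ge(\zeta-z)\sin2u-2|z|\,|u-\Theta|,\\
(v-\tilde\Theta)'&\ge\big(z(1-x)-\zeta\big)\sin2v-2|z(1-x)|\,|v-\tilde\Theta| .
\end{align*}
The first term on each right hand side is nonnegative; recall that $u=\pi x$ where $\zeta\neq z$.

If $a<\frac12$, it follows that $\Theta\le u$ on $(a,b)\cap(0,\frac12]$. For $a>0$ this is clear, because $\Theta(a+)=0$. For $a=0$ we have $\log|W|\to-\infty$, so $\Theta$ tends to zero along a sequence $x_i\to0$. We then compare $\Theta$ for $x\le\frac14$ with the solution having a small initial value $u(0)>0$, and let this value tend to zero. As $u<\pi$, the inequality $\Theta\le u$ shows that $b>\frac12$. In the same way, $b>\frac12$ implies $\tilde\Theta\le v$ and $a<\frac12$.

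Thus $a<\frac12<b$ and $\pi=(\Theta+\tilde\Theta)(\frac12)\le(u+v)(\frac12)$. By \eqref{uv} we get $\zeta=0$, and both differences $u-\Theta$ and $v-\tilde\Theta$ vanish at $\frac12$. By the differential inequalities, a difference which is once positive stays positive. So both vanish identically, which gives $(a,b)=(0,1)$ and $z=0$ almost everywhere.
\end{proof}

We shall apply the criterion to the following two kinds of ground states.

\begin{assumption}\label{ass}
The functions $g>0$ and $F$ are concave on a bounded interval $(0,L)$, and $\psi>0$ solves $(g\psi')'+F\psi=0$. With $J=-g\psi'$, one of the following holds:
\begin{itemize}
\item[(a)] $F=\lambda g-k$ with constants $\lambda\ge k\ge0$, and $J(0+)=J(L-)=0$;
\item[(b)] $g\equiv1$ and $\limsup_{x\to0}J\le0\le\liminf_{x\to L}J$.
\end{itemize}
\end{assumption}

\begin{lemma}\label{shape}
Under Assumption \ref{ass} let $z=-g'/(2g)-\psi'/\psi$, where $g'$ is the mean of the one-sided derivatives. Then:
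\begin{itemize}
\item[(i)] if $z(x)\ge0$, then $z\ge0$ on $(x,L)$;
\item[(ii)] if $z(x)>0$ and $x<y<L-x$, then $z(y)\ge z(x)$;
\item[(iii)] if $z=0$ almost everywhere, then $g$ is constant and $F\equiv0$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\mu=-g'/(2g)$, $p=-\psi'/\psi$ and $q=gp$. Then $z=\mu+p$ and
\begin{equation}\label{ricc}
J'=F\psi,\qquad q'=\frac{q^2}{g}+F,\qquad \mu'\ge2\mu^2,\qquad z'\ge\mu^2+z^2+\frac Fg,
\end{equation}
the inequalities being understood in the sense of measures. If $F\le0$ everywhere, the conditions on $J$ give $J\equiv0$ and $F\equiv0$. Then $z=\mu$ is nondecreasing, and all the claims follow.

Otherwise $\{F>0\}$ is an interval $(c_-,c_+)$. The function $J$ increases strictly on it and decreases strictly on either side. Hence there is $x_1\in[c_-,c_+]$ such that $p<0$ on $(0,x_1)$ and $p>0$ on $(x_1,L)$. The function $g$ is nondecreasing up to $c_-$ and nonincreasing from $c_+$ on. So $z$ is negative up to $c_-$ and positive from $c_+$ on, and by \eqref{ricc} it increases strictly in between. This proves (i) and (iii), and also (ii) when $y<c_+$.

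If $y\ge c_+$, then $p(y)>0$, $\mu(y)\ge\mu(x)$ and, since $x>c_-$, also $g(y)\le g(x)$. It therefore suffices to prove that
\begin{equation}\label{refl}
q(y)\ge q(x)\qquad\text{for } x_1<x<y<L-x .
\end{equation}
Suppose that this fails for a pair with sum $T$. The function $q(T-x)-q(x)$ has a positive limit at $x_1$ and vanishes at $T/2$. So it has a negative minimum at an interior point $x$. With $y=T-x$ we have there
\begin{equation}\label{min}
q(y)<q(x),\qquad q'(x)=-q'(y)=:B_0,\qquad q''(y)\ge q''(x).
\end{equation}
Here and below we take left derivatives at $x$ and right derivatives at $y$.

\emph{Case} (b). If $q'(x)\le0$, then $F(x)<0$, so $x>c_+$. Thus $(\psi^2q')'=\psi^2F'<0$ to the right of $x$, and $q'(y)<0$, contrary to \eqref{min}. Hence $B_0>0$. But then
$$
q''(y)-q''(x)=-2B_0\big(q(x)+q(y)\big)+F'(y)-F'(x)<0,
$$
which again contradicts \eqref{min}.

\emph{Case} (a). Here $k>0$, since $F$ must change sign. After multiplying $g$ and the variable by constants we may assume that $\lambda=k=1$. Write $b=-g'$ and $B=-q'$, so that
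$$
B=1-g-qp,\qquad p'=\frac{pb-B}{g},\qquad B'=2pB+(1-p^2)\,b .
$$
Let $b$ be right continuous, and where $b>0$ put $\eta=g/(b+q)$. We claim that on $(x_1,L)$
\begin{equation}\label{barrier}
b>0\ \text{ and }\ \eta<\min\{1,p\}\quad\Longrightarrow\quad 2B\ge b\,(p-\eta).
\end{equation}
Suppose that at some point $b>0$, $\eta<\min\{1,p\}$ and $N:=b(p-\eta)-2B>0$. Regard $\eta$ and $N$ as functions of $(g,q,b)$. The function $b$ is nondecreasing. An increase of $b$ lowers $\eta$ and raises $N$, because $\pd_bN=p(1-\eta^2)$.

Next differentiate along the interval with $b$ frozen. Since $2B<bp$ and $p\eta<1$, we have $p'>0$ and $\eta'=\eta(\eta B-b)/g<0$. Using $b/g=\eta^{-1}-p$ we find
$$
N'=(\eta^{-1}-p)\big[b(p+\eta)-(1+\eta^2)B\big]-4pB-2b(1-p^2).
$$
This expression decreases in $B$. Inserting $B<b(p-\eta)/2$ gives
$$
N'\ge\tfrac b2\,(\eta^{-1}-p)(p-\eta)(1-\eta^2)>0 .
$$
So the assumed inequalities persist up to $L$, and $(q^2/g)'=p(pb-2B)>0$ all the way. On the other hand, $\psi$ decreases on $(x_1,L)$, so that $q(\xi)\psi(\xi)=\int_\xi^L(1-g)\psi\le(L-\xi)\psi(\xi)$. By concavity $g(\xi)/(L-\xi)$ is bounded away from zero near $L$. Hence $q^2/g\to0$ at $L$. This contradiction proves \eqref{barrier}.

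At a point of $(x_1,L)$ where $B\ge0$ we have $g<1$. Such a point lies beyond $c_+$, and both one-sided values of $b$ are positive there. At a zero of $B$ we must have $p<1$; otherwise $\eta<1/p\le1\le p$ and \eqref{barrier} is violated. So $B'>0$ at every zero, and $B$ has at most one zero, where it changes from negative to positive. In view of \eqref{min} this gives $B_0>0$ and a zero $\xi\in(x,y)$ of $B$. Consequently $q(x)<q(\xi)<g(\xi)\le g(x)$, that is, $p(x)<1$.

We now indicate values at $x$ and $y$ by subscripts. Since $b_x\le b_y$ and $p_x<1$,
$$
0\le q''(y)-q''(x)\le-(p_x+p_y)\big[2B_0-b_y(p_y-p_x)\big].
$$
Hence $0<2B_0\le b_y(p_y-p_x)$, and in particular $p_y>p_x$. If $\eta_y<p_x$, then \eqref{barrier} would apply at $y$ and contradict this inequality. So $\eta_y\ge p_x$. Subtracting the equations for $q'$ at $x$ and $y$ and using $q_x>q_y$, we obtain
\begin{align*}
2B_0&=q_x\Big(p_x+\frac1{p_x}\Big)-q_y\Big(p_y+\frac1{p_y}\Big)>(p_y-p_x)\Big(\frac{g_y}{p_x}-q_y\Big)\\
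&\ge(p_y-p_x)\Big(\frac{g_y}{\eta_y}-q_y\Big)=b_y(p_y-p_x).
\end{align*}
This contradiction proves \eqref{refl}.
\end{proof}

Combining the two lemmas we get a weighted counterpart of Lavine's theorem \cite{lav}. For bounded potentials, case (b) goes back to \cite{lav,ach2,ak}.

\begin{proposition}\label{1d}
Let $g,F,\psi$ satisfy Assumption \ref{ass}, and let $\tilde\psi$ solve $(g\tilde\psi')'+(F+\Lambda g)\tilde\psi=0$. Suppose that $W=g(\psi\tilde\psi'-\psi'\tilde\psi)$ tends to zero at both ends and is not identically zero. If $\Lambda L^2\le\pi^2$, then $g$ is constant and $F\equiv0$.
\end{proposition}

\begin{proof}
By scaling we may take $L=1$. Reflection preserves the hypotheses and replaces $z(x)$ by $-z(1-x)$, so we may assume $z(\frac12)\ge0$. From $W'=-\Lambda g\psi\tilde\psi$ we get $W''+2zW'+\Lambda W=0$. Now apply Lemmas \ref{drift} and \ref{shape}.
\end{proof}

The remaining lemmas concern the form $E$.

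\begin{lemma}\label{compact}
Let $K_n\to K$ in a family as in {\rm(F2)}, and let $g$ be the profile of $K$. Let $\eps_n\to0$, and let $\varphi_n\in H^1(K_n)$ be such that $\int_{K_n}\big((\pd_x\varphi_n)^2+\eps_n^{-2}(\pd_t\varphi_n)^2+\varphi_n^2\big)\,d\omega$ is bounded.

Then, along a subsequence, suitable extensions of $\varphi_n$ converge weakly in $H^1(\R^2)$ and strongly in $L^2(\R^2)$ to a function which equals some $\psi(x)$ on $K$. The traces $\varphi_n(x,t_{n,\pm}(x))$ are bounded in $L^2(dx)$ and converge to $\psi$ in $L^2_{\rm loc}$ on the projection of $K$.
\end{lemma}

\begin{proof}
The extensions and the bound on the traces are provided by (F2), and the limit does not depend on $t$ since $\pd_t\varphi_n\to0$. The traces differ from the means over vertical sections by $O(\eps_n)$ in $L^2(dx)$, and these means converge locally to $\psi$.
\end{proof}

\begin{remark}\label{conv}
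Let the domains be in normal position, with $\inf g>0$, and let $m_\infty\geq 0$ be a finite measure on $[0,1]$. Suppose that $\liminf\int\varphi_n^2\,d\sigma_n\ge\int\psi^2dm_\infty$ for every sequence converging as in Lemma \ref{compact}, and that $\int\psi^2dm_n\to\int\psi^2dm_\infty$ for every $\psi\in H^1(0,1)$. Then each $e_j$ converges to the $j$-th eigenvalue of the form $\int g\psi'^2dx+\int\psi^2dm_\infty$ in $L^2(g\,dx)$. Indeed, in the min-max principle the upper bound follows by testing with functions of $x$, and the lower bound by applying the lemma to the first $j$ eigenfunctions.
\end{remark}

\begin{lemma}\label{average}
Let $\eps\le\ell\le\frac14$ and let $g\ge\frac34$ on $[\ell,1-\ell]$. For $\|\varphi\|_E\le1$ put $\Phi(x)=\int_{-1/2}^{1/2}\varphi(x,t)\,dt$ on $[\ell,1-\ell]$, extend $\Phi$ continuously to $[0,1]$ by constants, and let $\chi=\varphi-\Phi$. Then $\|\Phi\|_{H^1(0,1)}\le C$ and
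\begin{gather}
\int_\ell^{1-\ell}\sup_t\chi^2\,dx\le C\eps^2,\label{mid}\\
\frac1\ell\int_{K\cap\{\delta\le\ell\}}\chi^2\,d\omega+\int_{\pd K\cap\{\delta\le\ell\}}\chi^2\Big(|dt|+\frac{|dx|}{\ell}\Big)\le C\ell.\label{end}
\end{gather}
\end{lemma}

\begin{proof}
Where $g\ge\frac34$, the section of $K$ contains $(-\frac12,\frac12)$. The first two estimates thus follow from the Cauchy--Schwarz inequality. In the variables $(x/\ell,t)$ the set $K\cap\{x<2\ell\}$ is convex, contains $(1,2)\times(-\frac12,\frac12)$ and lies in $(0,2)\times(-1,1)$. Since $\ell\ge\eps$, the Dirichlet integral of $\varphi$ in these variables is at most $2\ell$. Now \eqref{end} follows from the Poincar\'e and trace inequalities in (F2), applied at each end.
\end{proof}

Finally we record a version of the Kato--Temple estimate.

\begin{lemma}\label{temple}
Let $|\nu|\le20$ and $e_j\le20$, and let $|e_i-\nu|\ge1$ for $i\ne j$. If $|E(\psi,\varphi)-\nu\langle\psi,\varphi\rangle|\le\rho\,\|\varphi\|_E$ for all $\varphi$, then $\big|E[\psi]-e_j\|\psi\|^2\big|\le C\rho^2$.
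\end{lemma}

\begin{proof}
Let $a_i$ be the coefficients of $\psi$ in an orthonormal eigenbasis. Then
$$
\rho^2\ge\sum_i\frac{(e_i-\nu)^2}{1+e_i}\,a_i^2\ge c\sum_{i\ne j}|e_i-e_j|\,a_i^2 .\qedhere
$$
\end{proof}

\section{Proofs of the main results}\label{proofs}

Throughout this section $\Omega$ is in normal position and $\alpha\eps\le\frac12$.

\subsection{Step 1}\label{step1}
We first pass from the Robin Laplacian to the form $E$. This is the ground state representation of \cite{ko}, except that we use the ground state of the enclosing strip instead of that of each cross-section. Define $\kappa\in(0,\frac{\pi}{2\eps})$ by $\kappa\tan\kappa\eps=\alpha$, and note that $\kappa^2\le k$.

\begin{lemma}\label{gsr}
For every $j$ we have $\lambda_j(\Omega,\alpha)=\kappa^2+e_j\,(1+O(\alpha\eps))$, with an absolute constant in the error term.
\end{lemma}

\begin{proof}
Put $u=\varphi\cos\kappa y$ and $T(y)=\kappa\tan\kappa y$. Integration by parts gives
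$$
\int_\Omega\big(|\nabla u|^2-\kappa^2u^2\big)+\alpha\int_{\pd\Omega}u^2
=\int_\Omega|\nabla\varphi|^2\cos^2\kappa y+\int_{\pd\Omega}(\alpha-Tn_y)\,\varphi^2\cos^2\kappa y .
$$
Here $1-\alpha\eps\le\cos^2\kappa y\le1$. The odd function $T$ is convex on $[0,\eps]$, with $T(\eps)=\alpha$ and $T'(\eps)\le k+\alpha^2$. Hence
$$
|T(y)-ky|\le\alpha^2(\eps-|y|)\le\alpha\eps\,(\alpha-ky\,n_y).
$$
So the quotient of the right hand side by $\int_\Omega u^2$ equals $(1+O(\alpha\eps))E[\varphi]/\|\varphi\|^2$. The min-max principle completes the proof.
\end{proof}

The next lemma is the source of the factor $\pi/4$. Its extremal shape is a semicircular end, which parallels the rounding of corners in the Cheeger problem \cite{kl}.

\begin{lemma}\label{mass}
We have $m([0,\eps])\ge\beta$ and $m([1-\eps,1])\ge\beta$.
\end{lemma}

\begin{proof}
Let $a=\min\{\eps,x_*\}$ and $t_1=t_+(a)$, so that $(1-t_1)a=(1-t_1)\eps$. Fix a point $(0,t_0)\in\pd K$, and consider the upper arc of $\pd K$ from $(0,t_0)$ to $(a,t_1)$. Along it $x$ and $t$ are nondecreasing, and $\hat t=t+1-t_1$ lies in $[-1,1]$. Since $\sqrt{dx^2+\eps^2dt^2}\ge\hat t\,dx+\eps\sqrt{1-\hat t^2}\,dt$, the $\sigma$-measure of the arc is at least
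$$
\frac\alpha2\,(1-t_1)+\frac\alpha2\int_{t_0+1-t_1}^1\sqrt{1-t^2}\,dt\ \ge\ \frac\alpha2\int_{t_0}^1\sqrt{1-t^2}\,dt .
$$
The lower arc likewise contributes at least $\frac\alpha2\int_{-1}^{t_0}\sqrt{1-t^2}\,dt$, and the sum is $\pi\alpha/4$. The other end is treated in the same way.
\end{proof}

We also need a bound for the potential energy. On each section we have $\varphi^2\le2\varphi(x,t_\pm)^2+4\int\varphi_t^2\,dt$. The two densities of $\sigma_1$ add up to $V\le k$, and $k\eps^2=\alpha\eps$. Therefore
\begin{equation}\label{Vbound}
\int_KV\varphi^2\,d\omega\le C\,E[\varphi].
\end{equation}

\subsection{Step 2}\label{step2}
We call a sequence $(\Omega_n,\alpha_n)$ \emph{critical} if $\alpha_n>0$, $\alpha_n\to0$ and
\begin{equation}\label{critical}
\Gamma(\Omega_n,\alpha_n)\le\gamma(D_n,\beta_n)+o(\eps_n^2).
\end{equation}
Our aim is to show that there is no such sequence. We pass to subsequences freely and usually omit the index $n$.

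\begin{lemma}\label{flat}
Along a subsequence of any critical sequence,
\begin{equation}\label{flat-eq}
\eps\to0\qquad\text{and}\qquad(1+k)\int_0^1(1-g)\,dx\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\eps$ stays away from zero. Then $\Omega_n$ converges to a convex domain, $\lambda_1\le\alpha|\pd\Omega_n|/|\Omega_n|\to0$, and $\lambda_2\ge\lambda_2(\Omega_n,0)$. By (F1) and (F2) this contradicts \eqref{critical}. Hence $\eps\to0$.

Testing with affine functions of $x$ gives $e_2\le C(1+k)$, so that $\alpha\eps\,e_2\to0$. By Lemma \ref{gsr},
\begin{equation}\label{limsup}
\limsup\,(e_2-e_1)\le\pi^2 .
\end{equation}
Let $\varphi_1>0$ and $\varphi_2$ be orthonormal eigenfunctions of $E$, and let $f=f(x)$ be smooth. Testing their equations with $f\varphi_2$ and $f\varphi_1$ and subtracting, we get
\begin{equation}\label{green}
\int_K(\varphi_1\pd_x\varphi_2-\varphi_2\pd_x\varphi_1)\,f'\,d\omega=(e_2-e_1)\int_K\varphi_1\varphi_2\,f\,d\omega .
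\end{equation}
We show next that $e_1\to0$. Limits are marked with a bar.

\emph{Case 1: $k\to\bar k<\infty$.} By Lemma \ref{compact} the functions $\varphi_1,\varphi_2$ converge to $\psi_1\ge0$ and $\psi_2$, orthonormal in $L^2(\bar g\,dx)$. Test the equation for $\varphi_j$ with $f\in C^\infty[0,1]$. The contribution of $\sigma_2$ is $O(\alpha)$ by \eqref{sigma2} and the trace inequality. In the limit,
$$
\int_0^1\bar g\,\psi_j'f'\,dx=\int_0^1\big((\bar e_j+\bar k)\bar g-\bar k\big)\psi_jf\,dx .
$$
Thus $\psi_1$ is positive and satisfies Assumption \ref{ass}(a) with $F=(\bar e_1+\bar k)\bar g-\bar k$. Put $\Lambda=\bar e_2-\bar e_1$. Passing to the limit in \eqref{green} we find
\begin{equation}\label{wronski}
W(x):=\bar g\,(\psi_1\psi_2'-\psi_1'\psi_2)(x)=-\Lambda\int_{\{\xi<x\}}\bar g\,\psi_1\psi_2\,d\xi .
\end{equation}
By orthonormality $W$ tends to zero at both ends and is not identically zero. Proposition \ref{1d} and \eqref{limsup} show that $\bar g$ is constant and $F\equiv0$. Since $\sup\bar g=1$, we get $\bar g\equiv1$ and $\bar e_1=0$.

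\emph{Case 2: $k\to\infty$.} Choose $\tau\in(0,1]$ such that the interval $\{V<\tau^{-2}\}$ has length $\tau$. This is the analogue of the length scale used in \cite{gj}. On the longer side of $x_*$ we have $V\le2k|x-x_*|$, whence $\tau\ge ck^{-1/3}$.

Move $x_*$ to the origin and dilate $\Omega$ by $1/\tau$. This replaces $\eps,\alpha,k,V,e_j$ by $\eps/\tau$, $\alpha\tau$, $k\tau^2$, $\tau^2V$, $\tau^2e_j$. Until the end of this case we work with the dilated objects. They still satisfy $\eps\to0$, $\alpha\to0$ and $k\to\infty$, as well as \eqref{Vbound} and \eqref{green}.

Put $V=+\infty$ outside the closed projection of the domain. Now $V(0)=0$ and $\{V<1\}$ has length one, so by convexity $V\ge|x|$ for $|x|>1$. Along a subsequence there is an open interval $I\ne\emptyset$ with $0\in\overline I$ such that $V$ converges locally uniformly on $I$ to a convex function $\bar V$, and $V\to\infty$ locally uniformly outside $\overline I$. By convexity $\inf_I\bar V=0$. Moreover $g=1-V/k\to1$ on $I$.

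Test functions supported in $I$ show that $e_2$ is bounded. We apply Lemma \ref{compact} to $K\cap\{|x|<R\}$ for $R=1,2,\dots$. By \eqref{Vbound}, no mass escapes to infinity or remains outside $I$. So the limits $\psi_1>0$ and $\psi_2$ are orthonormal in $L^2(I)$, and as in Case 1 they solve $-\psi_j''+\bar V\psi_j=\bar e_j\psi_j$ in $I$. Using \eqref{green} with $f'\in C_0^\infty(I)$ we again get \eqref{wronski}, now on $I$ and with $\bar g=1$.

Since $W\not\equiv0$, we have $\Lambda>0$. By \eqref{limsup}, $\Lambda\le\pi^2\bar\tau^2$. Hence $\bar\tau>0$, the interval $I$ has length at most $1/\bar\tau$, and $\Lambda|I|^2\le\pi^2$.

Next test the equation for $\varphi_1$ with $f\ge0$, where $f'\in C_0^\infty(I)$, and drop the nonnegative boundary term. In the limit $\int_I\psi_1'f'\le\bar e_1\int_I\psi_1f$, and therefore
$$
-\bar e_1\int_{I\cap\{\xi>x\}}\psi_1\,d\xi\ \le\ -\psi_1'(x)\ \le\ \bar e_1\int_{I\cap\{\xi<x\}}\psi_1\,d\xi .
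$$
So Assumption \ref{ass}(b) holds with $F=\bar e_1-\bar V$. Proposition \ref{1d} gives $\bar V\equiv\bar e_1$, hence $\bar e_1=0$. As $\bar\tau>0$, we have $e_1\to0$ in the original scale too.

\emph{Conclusion.} Since $e_1\to0$, Lemma \ref{compact} shows that $\varphi_1$ converges to a positive constant. On the interval $I_0=\{g\ge\frac34\}$, of length at least $\frac14$, let $\Phi=\int_{-1/2}^{1/2}\varphi_1\,dt$. As $\int_{I_0}\Phi'^2\le2e_1$, the function $\Phi$ converges uniformly to that constant. By \eqref{Vbound} we have $\int_{I_0}V\Phi^2\le Ce_1$, and so $\int_{I_0}V\to0$.

By concavity, each component of $\{g<\frac34\}$ is at most six times as long as the adjacent component of $\{\frac34\le g\le\frac78\}$. It follows that $k\int_0^1(1-g)\le49\int_{I_0}V\to0$. This proves \eqref{flat-eq} in Case 2. In Case 1 we use in addition that $\bar g\equiv1$.
\end{proof}

\subsection{Step 3}\label{step3}
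Now consider any sequence with $\alpha\to0$ which satisfies \eqref{flat-eq}. We split the profile into an affine part and a convex remainder. Let $g_0\ge g$ be an affine function with $g_0(\frac12)=g(\frac12)$, and put
$$
r=g_0-g,\qquad \tilde m=m-k(1-g_0)\,dx .
$$
Then $r\ge0$ is convex with $r(\frac12)=0$, and $\tilde m$ is the sum of $kr\,dx$ and the projection of $\sigma_2$. We measure the deviation from the extremal configuration by
$$
A=\int_0^1r\,dx,\qquad M=|M_0|+|M_1|+\tilde m\big((\eps,1-\eps)\big),
$$
where $M_0=\tilde m([0,\eps])-\beta$ and $M_1=\tilde m([1-\eps,1])-\beta$. All errors will be compared with
$$
G=A+M+\eps^2+\min\{\alpha,\eps\}.
$$
Note that $\alpha\eps=o(G)$ and that $r\le A/\delta$.

Since $1-g$ is convex and nonnegative, $\sup|1-g_0|\le5\int_0^1(1-g)$. So \eqref{flat-eq} implies that $(1+k)\sup|1-g_0|$, $A$ and $M$ tend to zero. In particular $\alpha\sup|1-g_0|=k\eps\sup|1-g_0|$ is both $o(\alpha)$ and $o(\eps)$. Lemma \ref{mass} then yields
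\begin{equation}\label{Mi}
M_i\ge|M_i|-o(G),\qquad i=0,1 .
\end{equation}

\begin{lemma}\label{geom}
For large $n$ we have $G\le C\,(A+M+D-1)$.
\end{lemma}

\begin{proof}
Where $\delta\ge8A$ we have $g\ge\frac34$. Hence $\Omega$ contains a rectangle with sides $1-16A$ and $\eps$, which gives $\eps^2\le C(A+D-1)$.

It remains to bound $\min\{\alpha,\eps\}$, and we may suppose that $A\le\eps/400$. At $a=\eps/20$ we then have $r(a)\le\frac1{20}$. The arc $\pd\Omega\cap\{x\le a\}$ has length at least $2\eps g(a)$. By \eqref{sigma2} its $\sigma_2$-measure is at least $k(\eps g(a)-a)\ge(\frac9{10}-o(1))\alpha$. Therefore $M\ge M_0\ge\alpha/10$.
\end{proof}

Let $\nu_j$ and $\psi_j$, $j=1,2$, be the lowest eigenvalues and normalised eigenfunctions of the form
\begin{equation}\label{ref}
\int_0^1\big(g_0\,\psi'^2+k(1-g_0)\,\psi^2\big)\,dx+\beta\big(\psi(0)^2+\psi(1)^2\big)\qquad\text{in }L^2(g_0\,dx).
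\end{equation}
Write $g_0=\hat g\,(1+s_1(x-\frac12))$ with $\hat g=g(\frac12)\le1$, and put $s_2=ks_1/\hat g$. In the notation of the appendix,
\begin{equation}\label{shift}
\nu_j=k/\hat g-k+\Lambda_j(\beta/\hat g,\,s_1,\,s_2).
\end{equation}
Since $s_1,s_2\to0$ and $s_1s_2\ge0$, Lemma \ref{tilt} and \eqref{gamma} give, for large $n$,
\begin{equation}\label{refgap}
\nu_2-\nu_1\ge\gamma(1,\beta).
\end{equation}
The coefficients in \eqref{ref} converge to those of the free Neumann problem. Hence $\nu_1\to0$ and $\nu_2\to\pi^2$, while $\psi_1\to1$ and $\psi_2\to\sqrt2\cos\pi x$ in $C^2[0,1]$. By the boundary conditions, $|\psi_j'|\le C(\alpha+\delta)$.

We use the $\psi_j$ as approximate eigenfunctions of $E$, and set
$$
R_j(\varphi)=E(\psi_j,\varphi)-\nu_j\langle\psi_j,\varphi\rangle .
$$
For $\Phi\in H^1(0,1)$ the equation satisfied by $\psi_j$ shows that
\begin{equation}\label{R1d}
R_j(\Phi)=\int_0^1r\,(\nu_j\psi_j\Phi-\psi_j'\Phi')\,dx+\int\psi_j\Phi\,d\tilde m-\beta\big((\psi_j\Phi)(0)+(\psi_j\Phi)(1)\big).
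\end{equation}

\begin{lemma}\label{first}
For $j=1,2$ we have $e_j=\nu_j+R_j(\psi_j)+o(G)$.
\end{lemma}

\begin{proof}
We first show that $R_j(\varphi)^2=o(G)$, uniformly for $\|\varphi\|_E\le1$. Decompose $\varphi=\Phi+\chi$ as in Lemma \ref{average}, with $\ell=\eps+8A$. Since $r\delta\le A$, we have $\int r^2\psi_j'^2\le C(\alpha^2A+A^2)$. On $[0,\eps]$ and on $[1-\eps,1]$ the function $\psi_j\Phi$ varies by $O(\eps)$. So \eqref{R1d} gives
$$
R_j(\Phi)^2\le C\,\big(\alpha^2A+A^2+M^2+\alpha^2\eps^2\big)=o(G).
$$
In $R_j(\chi)$ we integrate by parts in $x$. Using \eqref{sigma2} and the fact that $\psi_j''+\nu_j\psi_j\to0$ uniformly, we get
$$
|R_j(\chi)|\le o(1)\int_K|\chi|\,d\omega+C\int_{\pd K}(\alpha+\delta)\,|\chi|\,|dt|+C\int_{\pd K}|\chi|\,d\sigma_1 .
$$

By \eqref{end}, the region $\delta\le\ell$ contributes at most $C\sqrt\ell\,(\ell+\alpha+k\ell)$. Here $k\ell=\alpha+8kA$ and $kA\le\tilde m([0,1])\le2\beta+M$. So the square of this contribution is at most $C\ell\,(\ell+\alpha+M)^2=o(G)$.

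By \eqref{mid}, the square of the contribution of the region $\delta>\ell$ is at most
$$
o(\eps^2)+C\eps^2\int_\ell^{1-\ell}\Big((\alpha^2+\delta^2)\,(t_+'^2+t_-'^2)+V^2\Big)\,dx .
$$
By concavity $|t_\pm'|\le2/\delta$, and $t_\pm'\to0$ locally uniformly because $t_\pm\to\pm1$. Hence $\int\delta^2t_\pm'^2\to0$ and $\int_\ell^{1-\ell}t_\pm'^2\le C/\eps$. Also $\eps^2\int V^2\le\alpha\eps\int V$. The last display is thus $o(\eps^2)+O(\alpha\eps)=o(G)$.

By \eqref{flat-eq} the total mass of $m$ tends to zero, and Remark \ref{conv} with $m_\infty=0$ gives $e_i\to(i-1)^2\pi^2$. So Lemma \ref{temple} applies and yields $(e_j-\nu_j)\|\psi_j\|^2=R_j(\psi_j)+o(G)$. Finally, $\|\psi_j\|^2=1+O(A)$, and $R_j(\psi_j)=O(G)$ by \eqref{R1d}.
\end{proof}

\begin{lemma}\label{gain}
We have $R_2(\psi_2)-R_1(\psi_1)\ge c\,(A+M)-o(G)$.
\end{lemma}

\begin{proof}
Every continuous convex function $f\ge0$ on $[0,1]$ with $f(\frac12)=0$ satisfies
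\begin{equation}\label{cos}
\int_0^1f\cos2\pi x\,dx\ge\frac4{\pi^2}\int_0^1f\,dx .
\end{equation}
Indeed, $f$ is a positive superposition of the functions $(a-x)_+$ with $0<a\le\frac12$ and of their reflections. For these, \eqref{cos} reads $\sin^2\pi a\ge4a^2$.

Let $Z=\psi_2^2-\psi_1^2$, so that $Z\to\cos2\pi x$ in $C^1[0,1]$. By \eqref{R1d}, the difference $R_2(\psi_2)-R_1(\psi_1)$ equals
$$
\int_0^1r\,\big(2\pi^2\cos2\pi x+o(1)\big)\,dx+M_0Z(0)+M_1Z(1)+\int_{(\eps,1-\eps)}Z\,d\tilde m+O\big(\eps(\alpha+M)\big).
$$
The first term is at least $cA$ by \eqref{cos}. The next two are at least $c(|M_0|+|M_1|)-o(G)$ by \eqref{Mi}, and the error term is $o(G)$.

In the remaining integral we treat the two parts of $\tilde m$ separately. Rescaling \eqref{cos} to $[\eps,1-\eps]$ gives $\int_\eps^{1-\eps}Z\,kr\ge c\int_\eps^{1-\eps}kr$. For the part coming from $\sigma_2$, we have $Z\ge\frac12$ where $\delta\le\frac18$. Where $\delta>\frac18$ the slopes $t_\pm'$ are bounded, so this region has $\sigma_2$-measure $O(k\eps^2)=O(\alpha\eps)$. The integral is therefore at least $c\,\tilde m((\eps,1-\eps))-o(G)$.
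\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
The statement is invariant under similarities. If it fails for $a_0=c_0=1/n$ and every $n$, we obtain a critical sequence, and by Lemma \ref{flat} we may assume \eqref{flat-eq}. Lemmas \ref{gsr}, \ref{first} and \ref{gain}, together with \eqref{refgap}, give
$$
\Gamma(\Omega,\alpha)=e_2-e_1+O(\alpha\eps)\ge\gamma(1,\beta)+c\,(A+M)-o(G).
$$
Since $1\le D\to1$ and $\beta\to0$, we have $\gamma(1,\beta)\ge\gamma(D,\beta)+c\,(D-1)$. By Lemma \ref{geom}, for large $n$,
$$
\Gamma(\Omega,\alpha)\ge\gamma(D,\beta)+c\,G\ge\gamma(D,\beta)+c\,\eps^2 .
$$
This contradicts \eqref{critical}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stadium}]
We may take $D=1$. The measure $\sigma$ vanishes on the straight sides of $S_\eps$. On each semicircle $d\sigma=\frac\alpha2\sqrt{1-t^2}\,|dt|$, which has total mass $\beta$.

Let $\varphi_n\to\psi$ as in Lemma \ref{compact}. By the trace inequality $\|\varphi_n\|_E$ is bounded, so Lemma \ref{average} applies with $\ell=\eps$. The functions $\Phi_n$ are bounded in $H^1(0,1)$ and hence converge uniformly to $\psi$. By \eqref{end},
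$$
\int\varphi_n^2\,d\sigma\to\beta\big(\psi(0)^2+\psi(1)^2\big).
$$
By Remark \ref{conv}, $e_j$ tends to the $j$-th Robin eigenvalue of $(0,1)$ with parameter $\beta$. Lemma \ref{gsr} completes the proof.
\end{proof}

\section{A further application}\label{further}

Laugesen proved that $\lambda_2(\Omega,\alpha)$ is concave in $\alpha$ on rectangular boxes, and conjectured concavity for $\alpha>0$ on all bounded convex domains \cite[Conjecture~C]{lau}. The reduction above shows that thin trapezoids are counterexamples.

\begin{proposition}
In every dimension $d\ge2$ there is a convex polytope $\Omega$ such that $\alpha\mapsto\lambda_2(\Omega,\alpha)$ is not concave on $(0,\infty)$.
\end{proposition}

\begin{proof}
Fix a small $s_1>0$. Let $\hat g=(1+s_1/2)^{-1}$, $g=\hat g\,(1+s_1(x-\frac12))$ and $\Omega_\eps=\{0<x<1,\ |y|<\eps g(x)\}$. Let $\eps\to0$ with $k=\alpha/\eps$ fixed. Then $\kappa^2\to k$, and Remark \ref{conv} applies with $m_\infty=V\,dx$. By Lemma \ref{gsr} and the computation leading to \eqref{shift},
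$$
\lambda_2(\Omega_\eps,k\eps)\to k/\hat g+\Lambda_2(0,\,s_1,\,ks_1/\hat g).
$$
By Lemma \ref{tilt} the limit is strictly convex for small $k>0$. So $\lambda_2(\Omega_\eps,\cdot)$ is not concave when $\eps$ is small. For $d\ge3$, separation of variables shows that $\Omega_\eps\times(0,\frac1{10})^{d-2}$ has the same limit for small $k$.
\end{proof}

\appendix
\section{}

Let $\xi=x-\frac12$, and let $\Lambda_j(b,s_1,s_2)$ be the eigenvalues of the form
$$
\int_0^1\big((1+s_1\xi)\,\psi'^2-s_2\,\xi\,\psi^2\big)\,dx+b\,\big(\psi(0)^2+\psi(1)^2\big)\qquad\text{in }L^2\big((1+s_1\xi)\,dx\big).
$$

\begin{lemma}\label{tilt}
For $(b,s_1,s_2)$ in a neighbourhood of the origin we have $\pd_{s_2}^2\Lambda_2>0$. If in addition $s_1s_2\ge0$, then $\Lambda_2-\Lambda_1\ge\gamma(1,b)$.
\end{lemma}

\begin{proof}
The substitution $u=(1+s_1\xi)^{1/2}\psi$ produces an analytic family of forms in $L^2(0,1)$. So the simple eigenvalues $\Lambda_1,\Lambda_2$ are analytic near the origin \cite[Ch.~VII]{ka}. By reflection they are even in $(s_1,s_2)$. Hence
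$$
\Lambda_2-\Lambda_1=\gamma(1,b)+Q(s_1,s_2)+o(s_1^2+s_2^2),\qquad(b,s_1,s_2)\to0,
$$
where $Q$ is the quadratic term at $b=0$. For $b=0$ the transformed form is, up to terms of third order,
\begin{multline*}
\int_0^1u'^2+\Big[\frac{s_1}2\big(u(0)^2-u(1)^2\big)-s_2\int_0^1\xi u^2\Big]\\
+\Big[\frac{s_1^2}4\Big(u(0)^2+u(1)^2-\int_0^1u^2\Big)+s_1s_2\int_0^1\xi^2u^2\Big].
\end{multline*}
Put $P_i=s_1+2s_2/(\pi i)^2$ for odd $i$. Second order perturbation theory in the cosine basis gives
$$
Q=\frac{s_1^2}{2}+\frac{s_1s_2}{2\pi^2}+\frac{2}{\pi^2}\sum_{i=1,3,\dots}\frac{P_i^2}{i^2}
+\frac1{\pi^2}\Big(2P_1^2-\sum_{i=2,4,\dots}\frac{(P_{i-1}+P_{i+1})^2}{i^2-1}\Big).
$$
The first two terms come from the second bracket. The third and fourth are the contributions of the first bracket to $-\Lambda_1$ and to $\Lambda_2$, respectively.

If $s_1s_2\ge0$, then $|P_i|\le|P_1|$. Since $\sum_{i=2,4,\dots}(i^2-1)^{-1}=\frac12$, the fourth term is nonnegative, and $Q\ge2P_1^2/\pi^2\ge c\,(s_1^2+s_2^2)$. This proves the second claim. If $s_1=0\neq s_2$, the fourth term is strictly positive, and it is the whole quadratic term of $\Lambda_2$. So $\pd_{s_2}^2\Lambda_2>0$ at the origin, and by continuity nearby.
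\end{proof}

\end{document}
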